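\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\dr{d_{\mathrm{red}}}
\newcommand\db{d_{\mathrm{blue}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Ramsey upper density of tilings in the infinite complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega H$ be the union of countably many vertex-disjoint copies of a finite graph $H$. Balogh and Lamaison asked how large an upper density can be guaranteed for a monochromatic copy of $\omega H$ in a $2$-colouring of the edges of the complete graph on $\N$. This is the infinite counterpart of the problem that Burr, Erd\H{o}s, and Spencer solved for finite complete graphs in 1975. In this paper we answer the question for every $H$. The answer is an explicit function of the least ratio $|N(I)|/|I|$ over the independent sets $I$ of $H$, and for triangles it is $(21+\sqrt{12})/33$. We also prove a conjecture of Lamaison on the optimization problem that governs such densities, which gives an explicit formula for the Ramsey upper density of every locally finite forest.
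\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem~\cite{Ramsey} says that every $2$-colouring of the edges of a sufficiently large complete graph contains a monochromatic copy of a given finite graph $H$. The least number of vertices that suffices is the \emph{Ramsey number} $R(H)$. It is known accurately for only a few families of graphs, and tilings form one of them. An \emph{$H$-tiling} is a union of vertex-disjoint copies of $H$. It is denoted by $mH$ if there are $m$ copies, and by $\omega H$ if the number of copies is countably infinite. The basic result about tilings dates from 1975.

\begin{theorem}[Burr, Erd\H{o}s, and Spencer~\cite{BES}]\label{thm:BES}
If $H$ has $k$ vertices, none of them isolated, and independence number $\alpha$, then $R(mH)=(2k-\alpha)m+O(1)$ as $m\to\infty$.
\end{theorem}

Thus the proportion of the vertices of $K_n$ that can always be covered by a monochromatic $H$-tiling tends to $k/(2k-\alpha)$. Buci\'c and Sudakov~\cite{BS} studied the error term, and Liu, Turevskii, Wang, and Yan~\cite{LTWY} considered more colours. Other host graphs have also been investigated. Balogh, Freschi, and Treglown~\cite{BFT} treated hosts of large minimum degree, and Arag\~ao, Cheng, Filipe, Miyazaki, Peng, and Yan~\cite{ACFMPY} transferred Theorem~\ref{thm:BES} to sparse random graphs; see also~\cite{FMT}.

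Our host is the complete graph $K_\N$ on the positive integers. Here the size of a subgraph with vertex set $S$ is measured by its \emph{upper density} $\limsup_{n\to\infty}|S\cap[n]|/n$.

\begin{question}[Balogh and Lamaison~\cite{BL}]\label{q:main}
Given a finite graph $H$, what upper density can be guaranteed for a monochromatic copy of $\omega H$ in every $2$-colouring of the edges of $K_\N$?
\end{question}

We answer this question for all $H$.

\subsection{Ramsey theory in infinite graphs}
The \emph{Ramsey upper density} $\rho(G)$ of a countably infinite graph $G$ is the supremum of the numbers $d$ such that every $2$-colouring of the edges of $K_\N$ contains a monochromatic copy of $G$ of upper density at least $d$. Erd\H{o}s and Galvin~\cite{EG} showed in 1993 that for the one-way infinite path it lies between $2/3$ and $8/9$. After improvements by DeBiasio and McKenney~\cite{DM} and by Lo, Sanhueza-Matamala, and Wang~\cite{LSW}, the exact value $(12+\sqrt8)/17$ was found by Corsten, DeBiasio, Lamaison, and Lang~\cite{CDLL}.

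Lamaison~\cite{Lam} developed a general theory for locally finite graphs. His bounds are expressed through a function $f$, defined by an optimization problem that we recall in Section~\ref{sec:seq}. For tilings, the relevant parameter is
\[
\lambda(H)\coloneqq\min\bigg\{\frac{|N(I)|}{|I|}\colon I\text{ is a nonempty independent set of }H\bigg\}.
\]
In the following theorem the upper bound is from~\cite{Lam} and the lower bound is from~\cite{BL}.

\begin{theorem}[Lamaison~\cite{Lam}; Balogh and Lamaison~\cite{BL}]\label{thm:BL}
Every graph $H$ with $k$ vertices and independence number $\alpha$ satisfies
\[
f(k/\alpha-1)\le\rho(\omega H)\le f\big(\lambda(H)\big).
\]
\end{theorem}

Two things are missing from this result. First, the two arguments of $f$ may differ. They agree for cliques and odd cycles, and the upper bound is also known to be tight for bipartite graphs~\cite{Lam}. But if $H$ consists of a triangle and a $K_5$ sharing one vertex, then they are $5/2$ and $2$.

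Second, the function $f$ was itself unknown on $(1,\infty)$. Define
\begin{equation}\label{eq:phi}
\varphi(\lambda)\coloneqq
\begin{cases}
\dfrac{2\lambda^2+3\lambda+7+2\sqrt{\lambda+1}}{4\lambda^2+4\lambda+9}&\text{if }0\le\lambda<3,\\[3mm]
\dfrac{\lambda+1}{2\lambda}&\text{if }\lambda\ge3.
\end{cases}
\end{equation}
Lamaison~\cite{Lam} proved that $f(\lambda)\le\varphi(\lambda)$, with equality for $\lambda\le1$, and he conjectured that equality holds for all $\lambda$. To our knowledge, $\rho(\omega H)$ was not known for any graph with $\lambda(H)>1$. For triangles, the best bounds~\cite{BL,Lam} were
\[
0.622\ldots=1-\frac1{\sqrt7}\le\rho(\omega K_3)\le\frac{21+\sqrt{12}}{33}=0.741\ldots.
\]

Our main theorem closes both gaps.

\begin{theorem}\label{thm:main}
Every finite graph $H$ satisfies
\[
\rho(\omega H)=\varphi\big(\lambda(H)\big).
\]
Moreover, every $2$-colouring of the edges of $K_\N$ contains a monochromatic copy of $\omega H$ of upper density at least $\varphi(\lambda(H))$.
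\end{theorem}

Since $\lambda(K_k)=k-1$, we obtain the following values for cliques.

\begin{corollary}
We have $\rho(\omega K_3)=(21+\sqrt{12})/33$, and $\rho(\omega K_k)=k/(2k-2)$ for all $k\ge4$.
\end{corollary}

One of the lemmas behind Theorem~\ref{thm:main} also settles Lamaison's conjecture.

\begin{theorem}\label{thm:f}
For every $\lambda>0$ we have $f(\lambda)=\varphi(\lambda)$.
\end{theorem}

This has consequences for graphs other than tilings. Let $G$ be a countably infinite, locally finite forest, and let $\nu_n(G)$ be the least value of $|N(I)|$ over the independent sets $I$ of size $n$. Lamaison~\cite{Lam} proved that $\rho(G)=\limsup_{n\to\infty}f(\nu_n(G)/n)$, where $f(0)=1$. In the $d$-regular tree, the edges meeting such a set $I$ form a forest with $dn$ edges and $n+|N(I)|$ vertices. This forest is connected for a suitable $I$, so $\nu_n=(d-1)n+1$.

\begin{corollary}
Every countably infinite, locally finite forest $G$ satisfies
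\[
\rho(G)=\limsup_{n\to\infty}\varphi\big(\nu_n(G)/n\big).
\]
In particular, the Ramsey upper density of the $d$-regular tree is $(21+\sqrt{12})/33$ for $d=3$, and $d/(2d-2)$ for $d\ge4$.
\end{corollary}

\subsection{The method of clusters}
Burr, Erd\H{o}s, and Spencer~\cite{BES} set aside a maximal family of \emph{ties}, each formed by a red and a blue copy of $H$ with a large overlap. The key idea of Arag\~ao et al.~\cite{ACFMPY} is to replace ties by \emph{clusters}. A cluster has no prescribed shape, and is only required to support a good tiling in both colours. They combine this with a \emph{richness} property, which provides monochromatic copies of $H$ across any two large sets.

We adapt both notions to $K_\N$. Our clusters are finite sets that can be covered in either colour with the help of vertices arbitrarily far away. Once a maximal family of clusters has been removed, the remaining vertices split, up to a finite set, into a red part and a blue part with a strong richness property. This is what allows us to replace $k/\alpha-1$ by $\lambda(H)$.

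We also use several ideas from earlier work on infinite graphs. Classifying vertices by the colour they send to an infinite clique is a standard device; see~\cite{ESSS,Lam,BL}. The use of regularity and matching duality to reach an optimization problem follows~\cite{CDLL,Lam}, and the extremal colouring is taken from those papers. The remaining new ingredient is the solution of the optimization problem by a comparison of areas (Lemma~\ref{lem:seq}).

\subsection{Organization of the paper and notation}
In Section~\ref{sec:outline} we describe the extremal colouring, state three lemmas, and deduce Theorems~\ref{thm:main} and~\ref{thm:f} from them. The lemmas are proved in Sections~\ref{sec:clusters}, \ref{sec:hall} and~\ref{sec:area}. The proof of Theorem~\ref{thm:main} does not rely on Theorem~\ref{thm:BL}.

A \emph{colouring} is always a red/blue colouring of the edges of $K_\N$, and copies need not be induced. Each definition or statement made for red has a blue counterpart. We write $[n]=\{1,\dots,n\}$.

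\section{Outline of the proof}\label{sec:outline}

Fix a graph $H$ on $k$ vertices. The case in which $H$ has an isolated vertex is easy and is dealt with in the proof of Theorem~\ref{thm:main}, so assume for now that $\lambda(H)>0$. Fix an independent set $I$ attaining $\lambda(H)$, and put
\[
a=|N(I)|,\qquad b=|I|,\qquad\kappa=\frac ba=\frac1{\lambda(H)}.
\]
For $\kappa>0$, define
\[
\theta(\kappa)\coloneqq
\begin{cases}
2/(1-\kappa)&\text{if }\kappa\le1/3,\\
1+2\kappa+2\sqrt{\kappa^2+\kappa}&\text{if }\kappa>1/3.
\end{cases}
\]
Rationalizing the denominator on the right below and comparing with~\eqref{eq:phi}, we find that
\begin{equation}\label{eq:phitheta}
\varphi(1/\kappa)=1-\frac1{2+\kappa\,\theta(\kappa)}.
\end{equation}

\subsection{Triangle tilings and the extremal colouring}\label{sec:extremal}
Consider first $H=K_3$. Suppose that $\N$ is split into a red clique $R$ and a blue clique $B$. A red triangle that meets $B$ has two vertices in $R$. So if a set $Y\subset B$ has only $x$ red neighbours, then every red triangle tiling misses at least $|Y|-x/2$ vertices of $Y$. For general $H$ the factor $1/2$ becomes $\kappa$. The following colouring, due to Lamaison~\cite{Lam}, has such obstructions in both colours and at all scales. We include the short analysis because the lower bound is modelled on it.

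\begin{proposition}\label{prop:upper}
We have $\rho(\omega H)\le\varphi(\lambda(H))$.
\end{proposition}

\begin{proof}
Let $q>\max\{1,\kappa\}$ and $C=q(q+1)/(q-\kappa)$. Take a red clique $R=\{u_1,u_2,\dots\}$ and a disjoint blue clique $B=\{v_1,v_2,\dots\}$. For $i\in\mathbb Z$, the $i$th \emph{block} consists of the vertices with index in $(q^{i-2},q^i]$, taken from $R$ if $i$ is even and from $B$ if $i$ is odd. An edge between $R$ and $B$ is red if its end in $R$ lies in the earlier block, and blue otherwise.

For $t\in\N$, let $x(t)=q^{i-1}$, where $i$ is the least odd integer with $t\le(q-\kappa)q^{i-1}$. Define $y(t)$ in the same way using even integers, and let
\[
X_t=\{u_j\colon j\le t+\kappa y(t)\}\qquad\text{and}\qquad Y_t=\{v_j\colon j\le t+\kappa x(t)\}.
\]
Since $t+\kappa x(t)\le q^i$, the red neighbours of $Y_t$ all belong to $\{u_j\colon j\le x(t)\}$. The vertices of $Y_t$ covered by a red $H$-tiling form an independent set of the tiling, so there are at most $\kappa x(t)$ of them. Hence every red $H$-tiling misses at least $t-1$ vertices of $Y_t$. In the same way, every blue $H$-tiling misses at least $t-1$ vertices of $X_t$.

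If $\ell$ is the least integer with $t\le(q-\kappa)q^{\ell-1}$, then $x(t)+y(t)=q^{\ell-1}+q^\ell\le Ct$. Therefore $|X_t\cup Y_t|\le(2+\kappa C)t$. The sets $X_t\cup Y_t$ are nested and exhaust $R\cup B$, so we can identify $R\cup B$ with $\N$ in such a way that each of them is an initial segment. Then every monochromatic $H$-tiling misses at least $n/(2+\kappa C)-2$ vertices of $[n]$, for every $n$.

If $\kappa>1/3$, then $q=\kappa+\sqrt{\kappa^2+\kappa}$ gives $C=\theta(\kappa)$. If $\kappa\le1/3$, then $C\to\theta(\kappa)$ as $q\to1$. The result follows from~\eqref{eq:phitheta}.
\end{proof}

\subsection{Clusters for general $H$-tilings}
We turn to the lower bound, and fix an arbitrary colouring. When we try to cover $[n]$, part of each copy of $H$ may be placed far beyond $n$. The following definition records the other part.

\begin{definition}
A nonempty finite set $S\subset\N$ is a \emph{red seed} if, for every finite $W\subset\N\setminus S$, there is a red copy of $H$ that contains $S$ and avoids $W$. We write $\dr(n)$ for the least number of vertices of $[n]$ left uncovered by a finite family of disjoint red seeds.
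\end{definition}

For example, the vertex set of a red copy of $H$ is a red seed, and so is each vertex of an infinite red clique. It is enough to cover initial segments by seeds.

\begin{lemma}\label{lem:assemble}
If $\liminf_{n\to\infty}\dr(n)/n\le\delta<1$, then there is a red copy of $\omega H$ of upper density at least $1-\delta$.
\end{lemma}

\begin{proof}
We build the tiling in stages. At stage $h$, let $W$ be the finite set covered so far. Choose $n\ge h(k|W|+1)$ with $\dr(n)\le(\delta+1/h)n$, and take a family of seeds attaining $\dr(n)$. Discard the seeds that meet $W$, which together have at most $k|W|\le n/h$ vertices. Extend the other seeds one at a time to red copies of $H$, each time avoiding $W$, the remaining seeds and the copies already chosen. The tiling now covers at least $(1-\delta-2/h)n$ vertices of $[n]$. The union over all stages is the required copy of $\omega H$.
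\end{proof}

We can now give our versions of the two notions from~\cite{ACFMPY}.

\begin{definition}
A \emph{cluster} is a nonempty finite set that can be partitioned into red seeds, and can also be partitioned into blue seeds.
\end{definition}

\begin{definition}
Let $R,B\subset\N$ be disjoint. A \emph{red bridge} is a red seed consisting of $a$ vertices of $R$ and $b$ vertices of $B$. A \emph{blue bridge} is a blue seed consisting of $a$ vertices of $B$ and $b$ vertices of $R$. The pair $(R,B)$ is \emph{$s$-rich} if the following holds for both colours $c$. Whenever $X\subset R$ and $Y\subset B$ are finite sets of size at least $s$, and at least a third of the edges between them have colour $c$, the set $X\cup Y$ contains a bridge of colour $c$.
\end{definition}

Clusters are covered whichever colour we end up using. The next lemma says that the rest of the colouring behaves like the two cliques of Section~\ref{sec:extremal}.

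\begin{restatable}{lemma}{clusterlemma}\label{lem:clusters}
For every colouring there are $s\in\N$ and a partition $\N=P\cup R\cup B\cup E$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $P$ is a disjoint union of clusters, and $E$ is finite;
\item each vertex of $R$ is a red seed, and each vertex of $B$ is a blue seed;
\item $(R,B)$ is $s$-rich.
\end{enumerate}
\end{restatable}

\subsection{A Hall-type lemma}
Given this partition, a red tiling has difficulty only in covering $B$, and it can use red bridges to do so. If many vertices of $B\cap[n]$ must stay uncovered, then Hall's theorem suggests that some set $Y_n\subset B\cap[n]$ has essentially all of its red neighbours in a small set $X_n'\subset R$. Likewise, some $X_n\subset R\cap[n]$ should have essentially all of its blue neighbours in a small set $Y'_n\subset B$. These obstructions constrain each other, even at different scales, because the edges between $X_n\setminus X'_m$ and $Y_m\setminus Y'_n$ must receive some colour.

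\begin{restatable}{lemma}{halllemma}\label{lem:hall}
Fix a colouring and $\eps>0$, and let $N$ be sufficiently large. Then for each $n\in[N]$ there are disjoint sets $X_n,Y_n\subset[n]$ and sets $X_n',Y_n'\subset[N]$ such that, for all $m,n\in[N]$,
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|Y_n|\ge\dr(n)+\kappa|X'_n|-\eps N$ and $|X_n|\ge\db(n)+\kappa|Y'_n|-\eps N$;
\item $|X'_m|\ge|X_n|-\eps N$ or $|Y'_n|\ge|Y_m|-\eps N$.
\end{enumerate}
\end{restatable}

\subsection{An inequality for pairs of sequences}\label{sec:seq}
After rescaling, the sizes of $X_n'$ and $Y_n'$ play the roles of $x(t)$ and $y(t)$ in the proof of Proposition~\ref{prop:upper}. Our last lemma shows that no choice of these sizes is better than the geometric one used there.

\begin{restatable}{lemma}{seqlemma}\label{lem:seq}
Let $\kappa>0$ and $C$ be real numbers. Suppose that $(x_j)_{j\in\N}$ and $(y_j)_{j\in\N}$ are sequences of nonnegative real numbers such that, for all $i,j\in\N$,
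\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $x_j+y_j\le Cj$;
\item $x_i\ge j+\kappa y_j$ or $y_j\ge i+\kappa x_i$.
\end{enumerate}
Then $C\ge\theta(\kappa)$.
\end{restatable}

Both of our theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:hall} and~\ref{lem:seq}]
Fix a colouring. Suppose first that $H$ has an isolated vertex, so that $\varphi(\lambda(H))=\varphi(0)=1$. By Ramsey's theorem there is an infinite monochromatic clique, say a red one. Every vertex is then a red seed, since it can serve as the isolated vertex. So $\dr(n)=0$ for all $n$, and Lemma~\ref{lem:assemble}, whose proof applies to every $H$, gives a tiling of upper density~$1$.

Now let $\lambda(H)>0$. By Proposition~\ref{prop:upper}, Lemma~\ref{lem:assemble} and~\eqref{eq:phitheta}, it is enough to prove that
\[
\liminf_{n\to\infty}\frac{\min\{\dr(n),\db(n)\}}n\le\frac1{2+\kappa\,\theta(\kappa)}.
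\]
So suppose that $\delta>0$ and that $\dr(n),\db(n)\ge\delta n$ for all large $n$. We must show that $1/\delta\ge2+\kappa\,\theta(\kappa)$.

Given $h\in\N$, apply Lemma~\ref{lem:hall} with $\eps=h^{-2}$ and $N=hw$, where $w$ is a sufficiently large integer. For $j\in[h]$, put
\[
x_j^{(h)}=\frac{|X'_{jw}|}{\delta w},\qquad y_j^{(h)}=\frac{|Y'_{jw}|}{\delta w},\qquad e_h=\frac{\eps N}{\delta w}=\frac1{\delta h}.
\]
Part (i) of that lemma gives
\[
\frac{|Y_{jw}|}{\delta w}\ge j+\kappa x_j^{(h)}-e_h\qquad\text{and}\qquad\frac{|X_{jw}|}{\delta w}\ge j+\kappa y_j^{(h)}-e_h.
\]
Since $|X_{jw}|+|Y_{jw}|\le jw$, it follows that
\begin{equation}\label{eq:approxa}
2j+\kappa\big(x_j^{(h)}+y_j^{(h)}\big)\le j/\delta+2e_h.
\end{equation}
Part (ii), with $m=iw$ and $n=jw$, shows that for all $i,j\in[h]$ we have
\begin{equation}\label{eq:approxb}
x_i^{(h)}\ge j+\kappa y_j^{(h)}-2e_h\qquad\text{or}\qquad y_j^{(h)}\ge i+\kappa x_i^{(h)}-2e_h.
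\end{equation}
By~\eqref{eq:approxa}, for each fixed $j$ the numbers $x_j^{(h)}$ and $y_j^{(h)}$ are bounded as $h\to\infty$. Pass to a subsequence along which they converge for every $j$. By~\eqref{eq:approxa} and~\eqref{eq:approxb}, the limits satisfy the hypotheses of Lemma~\ref{lem:seq} with $C=(1/\delta-2)/\kappa$. Hence $(1/\delta-2)/\kappa\ge\theta(\kappa)$, as required.
\end{proof}

We next recall the definition of $f$ from~\cite{Lam}. Let $\lambda>0$ and $\gamma=(\lambda-1)/(\lambda+1)$. For a $1$-Lipschitz function $g\colon[0,\infty)\to\mathbb R$ with $g(0)=0$, let
\[
\Gamma^\pm(g,t)=\min\{z\ge0\colon\gamma z\pm g(z)\ge t\},
\]
where $\min\emptyset=\infty$. Then
\[
h(\gamma)=\inf_g\,\limsup_{t\to\infty}\frac{\Gamma^+(g,t)+\Gamma^-(g,t)}t\qquad\text{and}\qquad
f(\lambda)=1-\bigg(\frac{2\lambda\,h(\gamma)}{(1+\lambda)^2}+\frac{2\lambda}{1+\lambda}\bigg)^{-1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:f} assuming Lemma~\ref{lem:seq}]
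The inequality $f\le\varphi$ is proved in~\cite{Lam}. For the converse, let $\kappa=1/\lambda$, and consider a function $g$ for which the upper limit above is finite. The functions $p_\pm(z)=(z\pm g(z))/2$ are nonnegative and nondecreasing, and
\[
\gamma z\pm g(z)=\frac2{1+\kappa}\big(p_\pm(z)-\kappa p_\mp(z)\big).
\]
For $t>0$, put $z_\pm(t)=\Gamma^\pm\big(g,2t/(1+\kappa)\big)$, $x(t)=p_+(z_-(t))$ and $y(t)=p_-(z_+(t))$. By continuity,
\[
p_+(z_+(t))=t+\kappa y(t)\qquad\text{and}\qquad p_-(z_-(t))=t+\kappa x(t).
\]
If $z_+(t)\le z_-(t')$, then $x(t')\ge t+\kappa y(t)$, and otherwise $y(t)\ge t'+\kappa x(t')$. So if $C>\limsup_{t\to\infty}(x(t)+y(t))/t$ and $w$ is large, the sequences $x(jw)/w$ and $y(jw)/w$ satisfy the hypotheses of Lemma~\ref{lem:seq}. This shows that the upper limit of $(x(t)+y(t))/t$ is at least $\theta(\kappa)$.

Since $p_+(z)+p_-(z)=z$, we have $z_+(t)+z_-(t)=2t+(1+\kappa)(x(t)+y(t))$. It follows that $h(\gamma)\ge\frac{1+\kappa}2\big(2+(1+\kappa)\theta(\kappa)\big)$, and hence
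\[
\frac{2\lambda\,h(\gamma)}{(1+\lambda)^2}+\frac{2\lambda}{1+\lambda}=\frac{2\kappa\,h(\gamma)}{(1+\kappa)^2}+\frac2{1+\kappa}\ge2+\kappa\,\theta(\kappa).
\]
By~\eqref{eq:phitheta}, this means that $f(\lambda)\ge\varphi(\lambda)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:clusters}}\label{sec:clusters}

In this section we construct the partition of $\N$ used in the lower bound.

\clusterlemma*

A red bridge will be formed by placing $I$ in $B$ and $N(I)$ in $R$. For this we need red cliques in $R$ to which the rest of $H$ can be attached. Call a finite set $S$ \emph{red-anchored} if there is an infinite red clique $Z$, disjoint from $S$, such that all edges between $S$ and $Z$ are red. The maximality of the family of clusters will exclude blue copies of $K_k$ from $R$, and the following lemma then provides many anchored sets.

\begin{lemma}\label{lem:anchor}
Suppose that $A\subset\N$ contains no blue $K_j$. Then all but finitely many vertices of $A$ can be partitioned into at most $j-1$ classes, in such a way that every finite subset of a class is red-anchored.
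\end{lemma}

\begin{proof}
We use induction on $j$. There is nothing to prove if $A$ is finite, and this covers $j=1$. Otherwise, by Ramsey's theorem, $A$ contains an infinite red clique $Z_0$. Choose infinite sets $Z_0\supset Z_1\supset Z_2\supset\cdots$ such that, for each $v\in\N$, we have $v\notin Z_v$ and all edges from $v$ to $Z_v$ have the same colour. Pick distinct vertices $z_v\in Z_v$, and let $Z=\{z_1,z_2,\dots\}$. Every vertex is then joined in a single colour to all but finitely many vertices of $Z$.

Let $A_1$ be the set of vertices of $A$ for which this colour is red. Each finite subset of $A_1$ is red-anchored, as witnessed by a cofinite subset of $Z$. A blue $K_{j-1}$ in $A\setminus A_1$ would form a blue $K_j$ with some vertex of $Z\subset A$. So the induction hypothesis applies to $A\setminus A_1$, and gives at most $j-2$ further classes.
\end{proof}

We also need the following consequence of the K\H{o}v\'ari--S\'os--Tur\'an theorem.

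\begin{theorem}[K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}]\label{thm:KST}
For every $L\in\N$ there is $s\in\N$ such that every bipartite graph of density at least $1/3$ whose parts both have size at least $s$ contains $K_{L,L}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Choose a maximal family of disjoint clusters, for instance greedily along an enumeration of the finite subsets of $\N$, and let $P$ be its union. Let $R$ be the set of vertices outside $P$ that are red seeds, let $B$ be the set of those that are blue seeds, and let $E$ consist of the remaining vertices.

A vertex of $R\cap B$ would be a cluster disjoint from $P$, so $R\cap B=\emptyset$. If $E$ were infinite, it would contain an infinite monochromatic clique, whose vertices are seeds. Hence $E$ is finite, and (i) and (ii) hold.

A blue $K_k$ in $R$ would also be a cluster, since its vertex set is a blue seed and each of its vertices is a red seed. So $R$ contains no blue $K_k$, and Lemma~\ref{lem:anchor} applies to $R$ with $j=k$. If $L$ is large enough, then any $L$ vertices of $R$ include at least $R(K_k)$ from a single class, and these span a red $K_k$. As $a\le k$, every set of $L$ vertices of $R$ therefore contains a red-anchored red clique of size $a$. We choose $L\ge b$ so that this statement and its blue counterpart for $B$ both hold, and take $s$ from Theorem~\ref{thm:KST}.

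To check (iii), let $X\subset R$ and $Y\subset B$ be finite sets of size at least $s$, and suppose by symmetry that at least a third of the edges between them are red. There is a red $K_{L,L}$ between $X$ and $Y$. Hence there are a red-anchored red clique $X^*\subset X$ of size $a$ and a set $Y^*\subset Y$ of size $b$ such that all edges between $X^*$ and $Y^*$ are red. Let $Z$ be an infinite red clique witnessing that $X^*$ is red-anchored.

Given a finite set $W$ disjoint from $X^*\cup Y^*$, map $I$ bijectively to $Y^*$, map $N(I)$ bijectively to $X^*$, and map the other vertices of $H$ injectively into $Z\setminus(W\cup Y^*)$. Every edge of $H$ that meets $I$ has its other end in $N(I)$, and all other edges are mapped into the red clique $X^*\cup Z$. So we obtain a red copy of $H$ avoiding $W$. Thus $X^*\cup Y^*$ is a red bridge.
\end{proof}

\section{Proof of Lemma~\ref{lem:hall}}\label{sec:hall}

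We now use the partition from Lemma~\ref{lem:clusters} to find the obstructions.

\halllemma*

We regularize the colouring of $[N]$ once, and then solve one flow problem in the reduced graph for each $n$ and each colour. Richness turns a maximum flow into a family of bridges, while a minimum cut gives the sets we want.

Recall that a pair $(U,V)$ of disjoint vertex sets in a graph is \emph{$\eta$-regular} if, whenever $U'\subset U$ and $V'\subset V$ satisfy $|U'|\ge\eta|U|$ and $|V'|\ge\eta|V|$, the densities of $(U',V')$ and $(U,V)$ differ by at most $\eta$.

\begin{theorem}[Szemer\'edi~\cite{Sz}]\label{thm:reg}
For every $\eta>0$ there is $p_0$ such that every graph on $N\ge p_0$ vertices has a vertex partition $V_0\cup V_1\cup\dots\cup V_p$ with the following properties: $1/\eta\le p\le p_0$, $|V_0|\le\eta N$, $|V_1|=\dots=|V_p|$, and all but at most $\eta p^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le p$ are $\eta$-regular.
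\end{theorem}

We use the max-flow min-cut theorem in the following form.

\begin{theorem}[Ford and Fulkerson~\cite{FF}]\label{thm:flow}
Let $\mathcal G\subset[p]^2$, and let $\alpha_i,\beta_j\ge0$ for $i,j\in[p]$. There are weights $\psi_{ij}\ge0$, vanishing outside $\mathcal G$, and a set $J\subset[p]$ such that $\sum_j\psi_{ij}\le\alpha_i$ for all $i$, $\sum_i\psi_{ij}\le\beta_j$ for all $j$, and
\[
\sum_{i,j}\psi_{ij}=\sum_{i\in J'}\alpha_i+\sum_{j\notin J}\beta_j,
\]
where $J'=\{i\colon(i,j)\in\mathcal G\text{ for some }j\in J\}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
Let $P,R,B,E$ and $s$ be given by Lemma~\ref{lem:clusters}. Choose $0<\eta<1/6$ with $(3+\kappa)\eta\le\eps$ and $3\eta\le\eps^2$. Apply Theorem~\ref{thm:reg} to the red graph on $[N]$, and write $w=|V_1|$. Since $N$ is large, we may assume that $\eta w\ge s$ and $|E|+bp^2\le\eta N$.

Call $(i,j)\in[p]^2$ \emph{red} if $i\ne j$ and $(V_i,V_j)$ is $\eta$-regular with red density at least $1/2$. Call it \emph{blue} if $i\ne j$ and $(V_i,V_j)$ is $\eta$-regular with red density less than $1/2$. At most $2\eta p^2+p\le3\eta p^2$ ordered pairs have no colour. By regularity and richness, we have the following property.
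\begin{itemize}
\item[$(\ast)$] If $(i,j)$ has colour $c$, and $X\subset V_i\cap R$ and $Y\subset V_j\cap B$ both have size at least $\eta w$, then $X\cup Y$ contains a bridge of colour $c$.
\end{itemize}

Fix $n\in[N]$, and put $R_i=V_i\cap R$ and $B_j=V_j\cap B\cap[n]$. Apply Theorem~\ref{thm:flow} to the set of red pairs, with $\alpha_i=\kappa|R_i|$ and $\beta_j=|B_j|$. Define
\[
Y_n=\bigcup_{j\in J}B_j\qquad\text{and}\qquad X'_n=\bigcup_{i\in J'}R_i.
\]
The total weight $\Psi=\sum_{i,j}\psi_{ij}$ then satisfies
\begin{equation}\label{eq:cut}
\sum_{j=1}^p|B_j|-\Psi=|Y_n|-\kappa|X'_n|.
\end{equation}

\begin{claim}\label{cl:bridges}
There is a finite family of disjoint red bridges covering at least $\Psi-(1+\kappa)\eta N-bp^2$ vertices of $B\cap[n]$.
\end{claim}

\begin{proof}
Take a maximal family of disjoint red bridges in which each bridge lies in $R_i\cup B_j$ for some red pair $(i,j)$, and the number $n_{ij}$ of bridges in $R_i\cup B_j$ is at most $\psi_{ij}/b$. It covers $b\sum_{i,j}n_{ij}$ vertices of $B\cap[n]$, so we need to bound the sum of the nonnegative numbers $\psi_{ij}-bn_{ij}$.

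Call one of the sets $R_i$ or $B_j$ \emph{exhausted} if fewer than $\eta w$ of its vertices are uncovered. If neither $R_i$ nor $B_j$ is exhausted, then $\psi_{ij}-bn_{ij}<b$, by $(\ast)$ and maximality. If $R_i$ is exhausted, then, as $b=\kappa a$,
\[
\sum_j(\psi_{ij}-bn_{ij})\le\kappa\Big(|R_i|-a\sum_jn_{ij}\Big)<\kappa\eta w.
\]
If $B_j$ is exhausted, then $\sum_i(\psi_{ij}-bn_{ij})\le|B_j|-b\sum_in_{ij}<\eta w$. Since $pw\le N$, the whole sum is at most $bp^2+(1+\kappa)\eta N$.
\end{proof}

Add to these bridges the uncovered vertices of $R\cap[n]$, each as a seed of its own, and a partition into red seeds of each cluster of $P$ that meets $[n]$. We obtain a finite family of disjoint red seeds that covers $[n]\setminus(B\cup E)$. Since $|B\cap[n]|\le\sum_j|B_j|+\eta N$, Claim~\ref{cl:bridges} and~\eqref{eq:cut} give
\[
\dr(n)\le|Y_n|-\kappa|X'_n|+(2+\kappa)\eta N+bp^2+|E|\le|Y_n|-\kappa|X'_n|+\eps N.
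\]
Exchanging the two colours, and the roles of $R$ and $B$, we obtain sets $X_n\subset(R\cap[n])\setminus V_0$ and $Y'_n\subset B\cap[N]$ with $\db(n)\le|X_n|-\kappa|Y'_n|+\eps N$. The sets $X_n\subset R$ and $Y_n\subset B$ are disjoint, and (i) holds.

For (ii), let $u\in X_n\setminus X'_m$ and $v\in Y_m\setminus Y'_n$. Then $u\in V_i\cap R$ and $v\in V_j\cap B$ for some $i,j\in[p]$. The pair $(i,j)$ is not red, because $v\in Y_m$ and $u\notin X'_m$. It is not blue, because $u\in X_n$ and $v\notin Y'_n$. Hence
\[
|X_n\setminus X'_m|\cdot|Y_m\setminus Y'_n|\le3\eta p^2w^2\le\eps^2N^2.
\]
One of the two factors is at most $\eps N$, which proves (ii).
\end{proof}

\section{Proof of Lemma~\ref{lem:seq}}\label{sec:area}

It remains to prove the inequality for sequences.

\seqlemma*

Condition (b) says that two staircases cover a rectangle, as in the usual proof of Young's inequality. Large jumps in the sequences help the staircases to do this, by an amount proportional to the sum $D$ of the squares of the jumps. On the other hand, by (a), the sum $x_j+y_j$ must lie well below $Cj$ just before a large jump, and the resulting loss is also proportional to $D$. Which effect is stronger depends on the sign of $\kappa-1/C$, and this accounts for the two cases in the definition of $\theta$.

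\begin{proof}[Proof of Lemma~\ref{lem:seq}]
We first make the sequences nondecreasing. If $i'\ge i$ and $j'\ge j$, then (b) implies that $x_{i'}\ge j+\kappa y_{j'}$ or $y_{j'}\ge i+\kappa x_{i'}$, and this condition on $(x_{i'},y_{j'})$ is closed under limits. So (a) and (b) remain true if we replace $x_i$ by $\inf_{i'\ge i}x_{i'}$ and $y_j$ by $\inf_{j'\ge j}y_{j'}$. We therefore assume that both sequences are nondecreasing, and we put $x_0=y_0=0$.

Let $m_j=\min\{x_j,y_j\}$. Taking $i=j$ in (b) gives
\begin{equation}\label{eq:max}
\max\{x_j,y_j\}\ge j+\kappa m_j.
\end{equation}
In particular $C\ge1$. Define
\[
\mu=\liminf_{j\to\infty}\frac{m_j}j\qquad\text{and}\qquad\sigma=1+(1+\kappa)\mu,
\]
which are finite by (a). Let $T$ tend to infinity along a sequence for which $m_T/T\to\mu$. By passing to a subsequence and exchanging $x$ with $y$ if necessary, we may assume that $m_T=y_T$ throughout. Write
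\[
m=y_T,\qquad M=T+\kappa m,\qquad S=m+M,
\]
so that
\begin{equation}\label{eq:limits}
m/T\to\mu,\qquad M/T\to1+\kappa\mu,\qquad S/T\to\sigma.
\end{equation}

For each $T$ we truncate the first sequence. For $0\le j\le T$, let $\hat x_j=\min\{x_j,M\}$ and $s_j=\hat x_j+y_j$. By~\eqref{eq:max} we have $\hat x_T=M$, so $s_T=S$. Since $M\ge j+\kappa y_j$ for all $j\le T$, condition (b) holds with $\hat x_i$ in place of $x_i$ for all $i,j\in[T]$. Moreover,
\begin{equation}\label{eq:sandwich}
j+(1+\kappa)m_j\le s_j\le Cj\qquad\text{for }0\le j\le T.
\end{equation}
Indeed, the upper bound follows from (a). The lower bound follows from~\eqref{eq:max} if $\hat x_j=x_j$, and from $M\ge j+\kappa y_j$ if $\hat x_j=M$. Finally, let
\[
D=\sum_{j=1}^T(s_j-s_{j-1})^2.
\]

\begin{claim}\label{cl:area}
We have
\[
\Big(\kappa+\frac1C\Big)S^2-2(1+\kappa)mM\le\Big(\kappa-\frac1C\Big)D+2S.
\]
\end{claim}

\begin{proof}
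Let $u_j=j+\kappa y_j$ and $v_i=i+\kappa\hat x_i$. These sequences are increasing and start at $u_0=v_0=0$. The cells $(u_{j-1},u_j]\times(v_{i-1},v_i]$, for $i,j\in[T]$, partition a rectangle of area $u_Tv_T=M(T+\kappa M)$. By (b) we have $\hat x_i\ge u_j$ or $y_j\ge v_i$, so each cell lies in one of the two strips
\[
(0,\hat x_i]\times(v_{i-1},v_i]\qquad\text{and}\qquad(u_{j-1},u_j]\times(0,y_j].
\]
Adding up the areas of all the strips, we obtain
\begin{equation}\label{eq:young}
M(T+\kappa M)\le\sum_{j=1}^Ts_j+\kappa\sum_{j=1}^T\Big(\hat x_j(\hat x_j-\hat x_{j-1})+y_j(y_j-y_{j-1})\Big).
\end{equation}

Every sequence with $z_0=0$ satisfies
\begin{equation}\label{eq:squares}
2\sum_{j=1}^Tz_j(z_j-z_{j-1})=z_T^2+\sum_{j=1}^T(z_j-z_{j-1})^2.
\end{equation}
The increments of $\hat x$ and $y$ are nonnegative and add up to those of $s$. Hence the second sum in~\eqref{eq:young} is at most $(M^2+m^2+D)/2$. For the first sum, we use $j\ge s_j/C$ and~\eqref{eq:squares} to get
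\[
\sum_{j=1}^Ts_j=\sum_{j=1}^T(T+1-j)(s_j-s_{j-1})\le(T+1)S-\frac{S^2+D}{2C}.
\]
Substituting both estimates into~\eqref{eq:young} and using $S-M=m$, we find that
\[
\frac{S^2}C+\kappa(M^2-m^2)-2mT\le\Big(\kappa-\frac1C\Big)D+2S.
\]
Since $T=M-\kappa m$, we have $\kappa(M^2-m^2)-2mT=\kappa S^2-2(1+\kappa)mM$, and the claim follows.
\end{proof}

The definition of $\mu$ prevents the jumps from being too large.

\begin{claim}\label{cl:jumps}
We have $(C+\sigma)D\le(C-\sigma)S^2+o(T^2)$.
\end{claim}

\begin{proof}
By~\eqref{eq:sandwich} and the definition of $\mu$, we have $s_j\ge\sigma j-o(T)$ uniformly for $0\le j\le T$. Hence $\sigma s_j\le C\sigma j\le Cs_{j-1}+o(T)$ uniformly for $j\in[T]$, which is equivalent to
\[
(C+\sigma)(s_j-s_{j-1})\le(C-\sigma)(s_j+s_{j-1})+o(T).
\]
Multiply by $s_j-s_{j-1}\ge0$ and sum over $j$. The right-hand side telescopes, and the error term becomes $o(T)\cdot S=o(T^2)$.
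\end{proof}

We now distinguish two cases.

\smallskip
\emph{Case 1: $\kappa C\le1$.} The right-hand side in Claim~\ref{cl:area} is at most $2S$, and $mM\le S^2/4$. Dividing by $S^2$ and letting $T\to\infty$ gives $\kappa+1/C\le(1+\kappa)/2$. Thus $\kappa<1$ and $C\ge2/(1-\kappa)$. Together with $\kappa C\le1$, this forces $\kappa\le1/3$, and so $C\ge\theta(\kappa)$.

\smallskip
\emph{Case 2: $\kappa C>1$.} If $\kappa\le1/3$, then $C>1/\kappa\ge2/(1-\kappa)=\theta(\kappa)$, so assume that $\kappa>1/3$. The coefficient of $D$ in Claim~\ref{cl:area} is positive, so we may substitute the bound from Claim~\ref{cl:jumps}. Note that
\[
\Big(\kappa+\frac1C\Big)-\Big(\kappa-\frac1C\Big)\frac{C-\sigma}{C+\sigma}=\frac{2(1+\kappa\sigma)}{C+\sigma}.
\]
Dividing by $2T^2$ and using~\eqref{eq:limits}, we obtain
\[
\frac{(1+\kappa\sigma)\sigma^2}{C+\sigma}\le(1+\kappa)\mu(1+\kappa\mu).
\]
Since $1+\kappa\sigma=(1+\kappa)(1+\kappa\mu)$, this says that $\sigma^2\le\mu(C+\sigma)$. In particular $\mu>0$, and
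\[
C\ge\frac{\sigma(\sigma-\mu)}\mu=\frac1\mu+1+2\kappa+\kappa(1+\kappa)\mu\ge1+2\kappa+2\sqrt{\kappa^2+\kappa}=\theta(\kappa),
\]
by the inequality of arithmetic and geometric means.
\end{proof}

\end{document}
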